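\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lw}{\mathcal L_{1,\infty}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{frontmatter}

\title{Hadamard's inequality and traces on $\mathcal L_{1,\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semenov, Sukochev, Usachev and Zanin proved that the traces on the weak trace
class $\Lw$ correspond bijectively to the translation invariant functionals on
$l_\infty$, and that the trace of any operator is obtained by applying the
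corresponding functional to the dyadic sums of its eigenvalues. We give a short
elementary proof of this theorem, for all traces and all operators. Earlier
proofs of the eigenvalue formula depend on subharmonic function theory. Here its
place is taken by one application of Hadamard's determinant inequality to a
finite matrix. Neither Ringrose's decomposition nor the description of commutator
subspaces is needed. As an application we obtain a direct proof of Connes' trace
theorem for positive normalised traces.
\end{abstract}

\begin{keyword}
Singular traces \sep Banach limits \sep Lidskii formula \sep Hadamard's inequality.

\medskip \MSC 47B10 \sep 47B06 \sep 58B34
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

Fix a separable infinite-dimensional complex Hilbert space $H$. For a compact
operator $A$ on $H$ we write $\{\mu(k,A)\}_{k\ge0}$ for its singular values and
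$\{\lambda(k,A)\}_{k\ge0}$ for an eigenvalue sequence. The latter lists the
non-zero eigenvalues with algebraic multiplicities, in any order of
non-increasing modulus, and is completed by zeros if the list is finite. The
ideal $\Lw$ consists of the compact operators with
$$\|A\|_{1,\infty}:=\sup_{k\ge0}\,(k+1)\mu(k,A)<\infty .$$
By a trace we mean a linear functional $\tau$ on $\Lw$ such that
$\tau(UAU^*)=\tau(A)$ for all unitaries $U$. It is normalised if $\tau(A)=1$
whenever $A\ge0$ and $\mu(k,A)=1/(k+1)$, $k\ge0$.

Let $S(x_0,x_1,\dots)=(0,x_0,x_1,\dots)$ be the right shift on $l_\infty$. A
linear functional $\theta$ on $l_\infty$ is $S$-invariant if
$\theta\circ S=\theta$. It is a Banach limit if, in addition, it is positive and
$\theta(1,1,\dots)=1$. Neither traces nor $S$-invariant functionals are assumed
to be continuous. We divide the non-negative integers into the blocks
$$I_n:=\{2^n-1,\dots,2^{n+1}-2\},\quad n\ge0,$$
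and for $x\in l_\infty$ we set $(Dx)_k:=2^{-n}x_n\log2$, $k\in I_n$. Finally,
$\diag z$ is the operator with diagonal $z$ in a fixed orthonormal basis
$\{\xi_k\}_{k\ge0}$ of $H$.

Our purpose is to give a simple proof of the following theorem of E.~Semenov,
F.~Sukochev, A.~Usachev and D.~Zanin
\cite[Theorems 4.1, 4.9, 6.3 and Corollaries 4.2, 4.4]{SSUZ}.

\begin{thm}\label{main}
(i) For every $S$-invariant functional $\theta$ on $l_\infty$, the formula
\begin{equation}\label{formula}
\tau(A)=\frac1{\log2}\,\theta\Bigl(\Bigl\{\sum_{k\in I_n}\lambda(k,A)\Bigr\}_{n\ge0}\Bigr),
\quad A\in\Lw,
\end{equation}
defines a trace, which does not depend on the choice of eigenvalue sequences.

(ii) Every trace $\tau$ on $\Lw$ has the form~\eqref{formula} for exactly one
$S$-invariant functional, namely $\theta=\tau\circ\diag\circ D$.

(iii) This linear bijection preserves positivity in both directions. It maps the
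continuous traces isometrically onto the bounded $S$-invariant functionals, and
the positive normalised traces onto the Banach limits.
\end{thm}

Let us compare the proof given below with the earlier ones. The correspondence
between traces and shift invariant functionals, and the operator $D$, are due to
A.~Pietsch \cite{P90,P14,P17}. The deeper part of Theorem~\ref{main} is the
validity of~\eqref{formula} for non-normal operators. In~\cite{SSUZ} the formula
is proved for positive, self-adjoint and normal operators in turn. A general
operator is then split into a normal and a quasi-nilpotent part by Ringrose's
theorem~\cite{R}, and the fact that traces vanish on quasi-nilpotent operators is
quoted. That fact rests on N.~Kalton's estimates for subharmonic functions of
eigenvalues and on the description of commutator subspaces; see
\cite{K,DK,DFWW,SZ} and \cite[Chapter 5]{LSZ}. The recent extension to weak
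Lorentz ideals by R.~Ponge and Y.~Tian~\cite{PT} takes Pietsch's correspondence
and the theorems of \cite{K,DK} as known.

Another route was found in~\cite{APRS,NPS}. There the additivity of eigenvalue
sums, up to a bounded error in~\cite{NPS}, is derived from the joint holomorphy
of a regularised determinant, Jensen's formula, subharmonicity and an approximate
mean value property. That method also works for operators on Banach spaces,
which ours does not.

We obtain~\eqref{formula} for all operators at once from the inequality
\begin{equation}\label{key}
\Bigl|\sum_{k<n}\lambda(k,A)-\Tr A_n\Bigr|\le18\,\|A\|_{1,\infty},\quad n\ge1,
\end{equation}
where $A_n$ is the sum of the first $n$ terms of the Schmidt series of $A$. The
boundedness of the left-hand side can be deduced from Kalton's theorem (compare
\cite{KLPS}). The contribution of this paper is a direct proof. Its idea is
clearest for a nilpotent matrix $A$ with $\|A\|_{1,\infty}\le1$. In this case
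$\det(1+zA)=1$ and $\Tr A=0$. Bound the determinant by the product of the lengths
of its columns, in a basis of singular vectors, with $|z|=n$. The first $n$
columns contribute at most $\binom{2n}{n}\le4^n$, and the others at most
$\exp(n/2-\re(z\Tr A_n))$. Hence $\re(z\Tr A_n)\le2n$ for every such $z$, that
is, $|\Tr A_n|\le2$. The bound for the later columns is the one behind Carleman's
classical estimate of the regularised determinant~\cite{Car}.

The paper is organised as follows.

1. Section~\ref{prel} lists the textbook facts that we use. The proof of
Theorem~\ref{main} relies on nothing else.

2. In Section~\ref{tr} we establish the bijection and its order and norm
properties. The construction of the traces is Pietsch's, and it is included with
full proofs.

3. In Section~\ref{lid} we prove~\eqref{key} and complete the proof of
Theorem~\ref{main}.

4. In Section~\ref{pdo} we derive the version of Connes' trace theorem given in
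\cite[Theorem 1.3]{SSUZ}, without appealing to the eigenvalue estimates
of~\cite{KLPS}.

\section{Preliminaries}\label{prel}

We denote the operator norm by $\|\cdot\|$ and the usual trace by $\Tr$. For the
facts on compact operators recalled here, see \cite[Chapters I--III]{GK}.

For each compact operator $A$ fix an orthonormal sequence $\{e_k\}_{k\ge0}$ such
that $|A|=\sum_k\mu(k,A)\langle\cdot,e_k\rangle e_k$. We call it the Schmidt
sequence of $A$. Let $E_n$ be the orthogonal projection onto the span of
$e_0,\dots,e_{n-1}$, and put $A_n:=AE_n$. The vectors $Ae_k$ are pairwise
orthogonal, and
\begin{gather*}
\|Ae_k\|=\mu(k,A),\qquad \Tr A_n=\sum_{k<n}\langle Ae_k,e_k\rangle,\\
\|A-A_n\|=\mu(n,A)=\min\{\|A-F\|:\rank F\le n\}.
\end{gather*}
By the last formula, multiplication by a contraction does not increase singular
values, and $\|\diag z\|_{1,\infty}\le\sup_k(k+1)|z_k|$. For an operator $F$ of
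finite rank we have
\begin{equation}\label{rank}
|\Tr F|\le\rank F\cdot\|F\|.
\end{equation}

Weyl's inequality states that
$\prod_{j\le k}|\lambda(j,A)|\le\prod_{j\le k}\mu(j,A)$. Since $m!\ge(m/3)^m$, it
implies
\begin{equation}\label{weyl}
|\lambda(k,A)|\le\frac{3\|A\|_{1,\infty}}{k+1},\quad k\ge0 .
\end{equation}
Hadamard's inequality states that $|\det X|\le\prod_k\|Xe_k\|$ for an operator
$X$ on a finite-dimensional Hilbert space with orthonormal basis $\{e_k\}$.

The spectral radius $r(X)=\inf_{j\ge1}\|X^j\|^{1/j}$ satisfies $r(XY)=r(YX)$.
Being an infimum of continuous functions, it is upper semicontinuous in the
operator norm. If $X$ is compact, then $r(X)=|\lambda(0,X)|$.

Every bounded operator $X$ is a linear combination of unitaries. Therefore every
trace satisfies $\tau(XA)=\tau(AX)$, and in particular
\begin{equation}\label{isom}
\tau(VAV^*)=\tau(A)\quad\text{for every isometry }V .
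\end{equation}

We shall use $S$-invariance in the following form.

\begin{lem}\label{shift}
Let $x\in l_\infty$, and let $y$ be a sequence such that $x-y$ has bounded
partial sums. Then $y\in l_\infty$ and $\theta(x)=\theta(y)$ for every
$S$-invariant functional $\theta$.
\end{lem}

\begin{proof}
We have $x-y=s-Ss$, where $s\in l_\infty$ is the sequence of partial sums.
\end{proof}

\section{Traces on $\Lw$}\label{tr}

In this section we construct the bijection. We begin with Pietsch's dyadic
representations \cite{P14,P17}, written in terms of their partial sums.

\begin{dfn}
A dyadic approximation of $A\in\Lw$ is a sequence of operators $\{F_n\}_{n\ge0}$
with $\rank F_n=O(2^n)$ and $\|A-F_n\|=O(2^{-n})$. For an $S$-invariant
functional $\theta$ we set, with $F_{-1}:=0$,
\begin{equation}\label{def}
\tau_\theta(A):=\frac1{\log2}\,\theta\bigl(\{\Tr(F_n-F_{n-1})\}_{n\ge0}\bigr).
\end{equation}
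\end{dfn}

\begin{lem}\label{constr}
The functional $\tau_\theta$ is a well-defined trace, and
\begin{align}
\tau_\theta(A)&=\frac1{\log2}\,\theta\Bigl(\Bigl\{\sum_{k\in I_n}\langle Ae_k,e_k\rangle\Bigr\}_{n\ge0}\Bigr),
&&A\in\Lw,\label{schmidt}\\
\tau_\theta(\diag z)&=\frac1{\log2}\,\theta\Bigl(\Bigl\{\sum_{k\in I_n}z_k\Bigr\}_{n\ge0}\Bigr),
&&z_k=O\Bigl(\frac1{k+1}\Bigr),\label{diagonal}
\end{align}
where $\{e_k\}$ is the Schmidt sequence of $A$.
\end{lem}

\begin{proof}
Every $A\in\Lw$ has the dyadic approximation $\{A_{2^{n+1}-1}\}$. If $\{F_n\}$
and $\{G_n\}$ are any two, then $F_n-F_{n-1}$ and $F_n-G_n$ have rank $O(2^n)$
and norm $O(2^{-n})$. By~\eqref{rank} their traces are bounded. Thus the sequence
in~\eqref{def} is bounded and, by Lemma~\ref{shift}, the value $\tau_\theta(A)$
does not depend on the approximation. Dyadic approximations can be added,
multiplied by scalars and conjugated by unitaries, so $\tau_\theta$ is a trace.
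The choice $F_n=A_{2^{n+1}-1}$ gives~\eqref{schmidt}. Truncating $z$ after the
block $I_n$ gives~\eqref{diagonal}.
\end{proof}

To show that there are no other traces we need one more lemma. Its proof is a
standard use of Steinitz's rearrangement lemma in dimension one.

\begin{lem}\label{zero}
Let $z$ be a real sequence and let $c\ge0$. Suppose that $\sum_{k\in I_n}z_k=0$
and $|z_k|\le c2^{-n}$ for all $n\ge0$ and $k\in I_n$. Then $\tau(\diag z)=0$ for
every trace $\tau$.
\end{lem}

\begin{proof}
Enumerate $I_n$ as $k_1,\dots,k_m$, choosing at each step an unused index $k$
with $z_k\le0$ if the sum of the terms already chosen is non-negative, and with
$z_k>0$ otherwise. This is possible because the total sum is zero. Then all the
numbers $u_{k_j}:=z_{k_1}+\dots+z_{k_j}$ lie in $[-c2^{-n},c2^{-n}]$, and
$u_{k_m}=0$. Put $\pi(k_j):=k_{j-1}$ for $j>1$ and $\pi(k_1):=k_m$.

Doing this in every block, we obtain a sequence $u$ with $|u_k|\le2c/(k+1)$ and a
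permutation $\pi$ such that $z=u-u\circ\pi$. The operators $\diag u$ and
$\diag(u\circ\pi)$ belong to $\Lw$ and are unitarily equivalent.
\end{proof}

\begin{rem}
The reordering cannot be omitted. The partial sums in the natural order, which
are used in the proof of Lemma 3.6 in the arXiv version of~\cite{SSUZ}, are
bounded but need not tend to zero. For the harmonic sequence minus its block
averages, the sum over the first half of $I_n$ tends to
$\log\frac32-\frac12\log2\ne0$.
\end{rem}

The following theorem is \cite[Theorem 4.1]{SSUZ}.

\begin{thm}\label{bij}
The map $\theta\mapsto\tau_\theta$ is a linear bijection from the $S$-invariant
functionals on $l_\infty$ onto the traces on $\Lw$. Its inverse is
$\tau\mapsto\tau\circ\diag\circ D$, and
\begin{equation}\label{positive}
\tau_\theta(A)=\frac1{\log2}\,\theta\Bigl(\Bigl\{\sum_{k\in I_n}\mu(k,A)\Bigr\}_{n\ge0}\Bigr),
\quad 0\le A\in\Lw .
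\end{equation}
\end{thm}

\begin{proof}
Formula~\eqref{positive} is a special case of~\eqref{schmidt}, and
\eqref{diagonal} gives $\tau_\theta\circ\diag\circ D=\theta$. It remains to take
a trace $\tau$, set $\theta:=\tau\circ\diag\circ D$, and show that $\theta$ is
$S$-invariant and $\tau=\tau_\theta$.

Define isometries by $V_j\xi_k:=\xi_{2k+j}$, $j=1,2$. As $k$ runs through $I_n$,
the pairs $\{2k+1,2k+2\}$ partition $I_{n+1}$. Hence
$$\diag(DSx)=\tfrac12V_1\diag(Dx)V_1^*+\tfrac12V_2\diag(Dx)V_2^*,\quad x\in l_\infty,$$
and $\theta(Sx)=\theta(x)$ by~\eqref{isom}.

Let $0\le A\in\Lw$ and put $x_n:=\frac1{\log2}\sum_{k\in I_n}\mu(k,A)$. On each
block, $Dx$ is the average of the sequence $\mu(A):=\{\mu(k,A)\}_{k\ge0}$. So
$z:=\mu(A)-Dx$ satisfies the assumptions of Lemma~\ref{zero} with
$c=\|A\|_{1,\infty}$. Moreover $A=V\diag(\mu(A))V^*$ for the isometry
$V\xi_k:=e_k$. Therefore
$$\tau(A)=\tau(\diag\mu(A))=\tau(\diag Dx)=\theta(x)=\tau_\theta(A).$$
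Since the positive operators span $\Lw$, we conclude that $\tau=\tau_\theta$.
\end{proof}

We now specialise to positive, normalised and continuous traces.

\begin{cor}\label{order}
(i) The trace $\tau_\theta$ is positive if and only if $\theta$ is positive.

(ii) It is normalised if and only if $\theta(1,1,\dots)=1$.

(iii) We have
$\{\tau_\theta(A):\|A\|_{1,\infty}\le1\}=\{\theta(x):\|x\|_{l_\infty}\le1\}$.
In particular, $\tau_\theta$ is continuous if and only if $\theta$ is bounded,
and then their norms are equal.
\end{cor}

\begin{proof}
Assertion (i) follows from~\eqref{positive} and from
$\theta=\tau_\theta\circ\diag\circ D$.

Put $w_n:=\frac1{\log2}\sum_{k\in I_n}\frac1{k+1}$. Comparison with an integral
gives $1\le w_n\le1+2^{-n}$. So for $x\in l_\infty$ the sequence $wx-x$ is
summable, and $\theta(wx)=\theta(x)$ by Lemma~\ref{shift}. Taking
$x=(1,1,\dots)$ and using~\eqref{positive}, we obtain (ii).

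If $\|A\|_{1,\infty}\le1$, then $|\langle Ae_k,e_k\rangle|\le1/(k+1)$, and
\eqref{schmidt} gives $\tau_\theta(A)=\theta(wx)=\theta(x)$ for some $x$ with
$\|x\|_{l_\infty}\le1$. Conversely, given such an $x$, put $z_k:=x_n/(k+1)$ for
$k\in I_n$. Then $\|\diag z\|_{1,\infty}\le1$, and
$\tau_\theta(\diag z)=\theta(wx)=\theta(x)$ by~\eqref{diagonal}.
\end{proof}

\section{Lidskii formula}\label{lid}

We first prove~\eqref{key} for operators of small spectral radius, where the
eigenvalue sum is bounded and only $\Tr A_n$ has to be estimated. The general
case then follows by removing the $n$ largest eigenvalues.

\begin{lem}\label{had}
Let $n\ge1$. If $\|B\|_{1,\infty}\le1$ and $r(B)<3/n$, then $|\Tr B_n|\le12$.
\end{lem}

\begin{proof}
Let $\{e_k\}$ be the Schmidt sequence of $B$, with projections $E_m$. Since
$BE_m\to B$ in norm, we can fix $m>n$ such that $r(E_mBE_m)=r(BE_m)<3/n$. Regard
$M:=E_mBE_m$ as an operator on the $m$-dimensional space $E_mH$. Choose
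$z\in\mathbb C$ with $|z|=n/6$ and $z\Tr B_n\ge0$. We estimate $\det(1+zM)$ from
both sides, using twice that $\sum_{k\ge n}(k+1)^{-2}\le1/n$.

By the choice of $m$ and by~\eqref{weyl}, the numbers $\zeta_k:=z\lambda(k,M)$
satisfy $|\zeta_k|\le\min\{\frac12,\frac n{2(k+1)}\}$. Hence
$\sum_k|\zeta_k|^2\le n/4+n/4$. The Taylor series of the logarithm gives
$\log|1+\zeta|\ge\re\zeta-|\zeta|^2$ for $|\zeta|\le1/2$, and so
\begin{equation}\label{lower}
\log|\det(1+zM)|=\sum_{k<m}\log|1+\zeta_k|\ge\re(z\Tr M)-\frac n2 .
\end{equation}

Next we estimate the columns of $1+zM$. Since $\|Me_k\|\le1/(k+1)$, we have
$$\prod_{k<n}\|e_k+zMe_k\|\le\prod_{k<n}\Bigl(1+\frac n{k+1}\Bigr)=\binom{2n}n\le4^n .$$
For $n\le k<m$ we expand the square and use $1+t\le e^t$:
\begin{align*}
\|e_k+zMe_k\|^2&=1+2\re\bigl(z\langle Me_k,e_k\rangle\bigr)+|z|^2\|Me_k\|^2\\
&\le\exp\Bigl(2\re\bigl(z\langle Me_k,e_k\rangle\bigr)+\frac{n^2}{36(k+1)^2}\Bigr).
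\end{align*}
As $\sum_{n\le k<m}\langle Me_k,e_k\rangle=\Tr M-\Tr B_n$, Hadamard's inequality
yields
\begin{equation}\label{upper}
\log|\det(1+zM)|\le n\log4+\re(z\Tr M)-z\Tr B_n+\frac n{72}.
\end{equation}
When \eqref{lower} and \eqref{upper} are combined, the term $\re(z\Tr M)$
cancels. We are left with
$$\frac n6\,|\Tr B_n|=z\Tr B_n\le n\Bigl(\frac12+\log4+\frac1{72}\Bigr)<2n .\qedhere$$
\end{proof}

\begin{prop}\label{keyprop}
Inequality~\eqref{key} holds for every $A\in\Lw$ and every eigenvalue sequence of
$A$.
\end{prop}

\begin{proof}
We may assume that $\|A\|_{1,\infty}=1$. If a non-zero number occurs $j$ times
among $\lambda(0,A),\dots,\lambda(n-1,A)$, choose a $j$-dimensional $A$-invariant
subspace of its generalised eigenspace. Let $K$ be the sum of these subspaces and
let $P$ be the orthogonal projection onto $K$. Then
$$\rank P\le n,\qquad\Tr(PA)=\Tr(A|_K)=\sum_{k<n}\lambda(k,A).$$

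Put $B:=(1-P)A$, so that $\|B\|_{1,\infty}\le1$. Suppose that $B\eta=\nu\eta$
with $\nu\ne0$ and $\eta\ne0$. Then $\eta\perp K$ and $A\eta\in\nu\eta+K$. Thus
$K\oplus\mathbb C\eta$ is $A$-invariant, and the eigenvalues of $A$ on it are
those of $A|_K$ together with $\nu$. Restriction to an invariant subspace does
not increase algebraic multiplicities, so $\nu=\lambda(k,A)$ for some $k\ge n$.
By~\eqref{weyl} we get $r(B)\le3/(n+1)$, and Lemma~\ref{had} gives
$|\Tr B_n|\le12$.

Finally, the operator
$$G:=PA+B_n-A_n=(A-A_n)-(B-B_n)$$
has rank at most $3n$ by the first expression, and norm at most $2/(n+1)$ by the
second. By~\eqref{rank}, $|\Tr G|\le6$. Hence
$|\Tr(PA)-\Tr A_n|\le|\Tr G|+|\Tr B_n|\le18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{keyprop}, the difference of the sequences
$$\Bigl\{\sum_{k\in I_n}\lambda(k,A)\Bigr\}_{n\ge0}\quad\text{and}\quad
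\Bigl\{\sum_{k\in I_n}\langle Ae_k,e_k\rangle\Bigr\}_{n\ge0}$$
has bounded partial sums. By Lemma~\ref{shift} and~\eqref{schmidt}, the
right-hand side of~\eqref{formula} equals $\tau_\theta(A)$ for every eigenvalue
sequence of $A$. All the assertions now follow from Theorem~\ref{bij} and
Corollary~\ref{order}.
\end{proof}

\begin{rem}
Two results which are usually proved first become consequences here.
By~\eqref{formula}, every trace vanishes on the quasi-nilpotent operators in
$\Lw$. Also, for $A,B\in\Lw$ the operator $(A+B)_n-A_n-B_n$ has rank at most $3n$
and norm $O(1/n)$. So \eqref{rank} and \eqref{key} give the estimate
$$\sum_{k<n}\bigl(\lambda(k,A+B)-\lambda(k,A)-\lambda(k,B)\bigr)=O(1)$$
of \cite[Lemma 5.7.5]{LSZ}.
\end{rem}

\section{Application to pseudo-differential operators}\label{pdo}

In this section $H=L_2(\mathbb R^d)$, $\mathcal F$ is the unitary Fourier
transform and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We first recall the
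terminology of~\cite{KLPS}.

\begin{dfn}
A bounded operator $A$ is Laplacian modulated if
$$\sup_{t>0}t^{1/2}\bigl\|A\bigl(1+t(1-\Delta)^{-d/2}\bigr)^{-1}\bigr\|_2<\infty .$$
It is compactly supported if $A=M_\phi AM_\psi$ for the operators of
multiplication by some $\phi,\psi\in C_c^\infty(\mathbb R^d)$.
\end{dfn}

A Laplacian modulated operator is Hilbert--Schmidt. Its symbol is the function
$p_A\in L_2(\mathbb R^d\times\mathbb R^d)$ for which $A\mathcal F^*$ has the
integral kernel $(2\pi)^{-d/2}e^{i\langle x,s\rangle}p_A(x,s)$. If $A$ is also
compactly supported, we set
$$R_n:=\int_{\mathbb R^d}\int_{|s|\le n^{1/d}}p_A(x,s)\,ds\,dx,\quad n\ge1 .$$
The residue $\Res(A)$ is the class of $\{d\,R_n/\log(2+n)\}$ modulo null
sequences, and the class of a convergent sequence is identified with its limit.
The factor $d$ makes $\Res$ agree with Wodzicki's residue on classical operators.
A bounded sequence is almost convergent to $a$ if all Banach limits take the
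value $a$ on it. In that case its Ces\`aro means converge to $a$, by a theorem of
G.~G.~Lorentz~\cite{L}.

The following lemma allows us to use Hilbert--Schmidt cut-offs in place of the
projections $E_n$.

\begin{lem}\label{cutoff}
Let $A$ and $X_n$, $n\ge1$, be Hilbert--Schmidt operators with
$\|X_n\|_2=O(n^{1/2})$ and $\|A(1-X_n)\|_2=O(n^{-1/2})$. Then $A\in\Lw$ and
$\Tr(AX_n)=\Tr A_n+O(1)$.
\end{lem}

\begin{proof}
Recall that $\mu(k,X)\le(k+1)^{-1/2}\|X\|_2$. Choose an integer $c$ with
$\|X_n\|_2^2\le cn/4$ for all $n$. Then $X_n=F+Y$, where $\rank F\le cn$ and
$\|Y\|\le1/2$. It follows that
$$A=AF(1-Y)^{-1}+A(1-X_n)(1-Y)^{-1}.$$
The first term has rank at most $cn$, and the second has Hilbert--Schmidt norm
$O(n^{-1/2})$. Hence $\mu(cn+n,A)=O(1/n)$, that is, $A\in\Lw$. In particular,
$\|A-A_n\|_2=O(n^{-1/2})$.

We have $A_n=QA$, where $Q$ is the orthogonal projection onto the range of $A_n$,
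and $\|Q\|_2\le n^{1/2}$. Therefore
$$\Tr(AX_n)-\Tr A_n=\Tr\bigl((A-A_n)X_n\bigr)-\Tr\bigl(QA(1-X_n)\bigr),$$
and both terms are $O(1)$ by the Cauchy--Schwarz inequality.
\end{proof}

The next theorem contains \cite[Theorem 1.3]{SSUZ}.

\begin{thm}\label{connes}
Let $A$ be a compactly supported Laplacian modulated operator, and put
$$y_n:=\int_{\mathbb R^d}\int_{2^{n/d}<|s|\le2^{(n+1)/d}}p_A(x,s)\,ds\,dx,\quad n\ge0 .$$
Then $A\in\Lw$, $y\in l_\infty$, and the following hold.

(i) For every $S$-invariant functional $\theta$, and in particular for every
Banach limit,
$$\tau_\theta(A)=\frac{\theta(y)}{(2\pi)^d\log2}.$$

(ii) Let $c\in\mathbb C$. All positive normalised traces take the value
$\frac c{d(2\pi)^d}$ on $A$ if and only if $y$ is almost convergent to
$\frac cd\log2$. In this case $\Res(A)=c$.
\end{thm}

\begin{proof}
Let $\Omega$ be a compact set containing the supports of $\phi$ and $\psi$, and
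let $M_\Omega$ be the multiplication by its indicator $\chi_\Omega$. Then
$A=M_\Omega A=AM_\Omega$. Let $\Pi_n$ be the Fourier multiplier by the indicator
$\chi_n$ of the ball $|s|\le n^{1/d}$, and put $X_n:=\Pi_nM_\Omega$. The operator
$\mathcal FX_n$ has the kernel
$(2\pi)^{-d/2}\chi_n(s)e^{-i\langle x,s\rangle}\chi_\Omega(x)$, so
$\|X_n\|_2^2=O(n)$. Outside the ball we have $1+n(1+|s|^2)^{-d/2}\le2$, and hence
\begin{align*}
\|A(1-X_n)\|_2&=\|A(1-\Pi_n)M_\Omega\|_2\\
&\le2\bigl\|A\bigl(1+n(1-\Delta)^{-d/2}\bigr)^{-1}\bigr\|_2=O(n^{-1/2}).
\end{align*}
The symbol $p_A$ vanishes for $x\notin\Omega$. Integrating the product of the
kernels of $A\mathcal F^*$ and $\mathcal FX_n$, we find that
$\Tr(AX_n)=(2\pi)^{-d}R_n$. By Lemma~\ref{cutoff}, $A\in\Lw$ and
\begin{equation}\label{Rn}
R_n=(2\pi)^d\Tr A_n+O(1).
\end{equation}

Since $y_0+\dots+y_n=R_{2^{n+1}}-R_1$, the boundedness of $y$ and assertion (i)
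follow from~\eqref{Rn}, Lemma~\ref{shift} and~\eqref{def} with
$F_n=A_{2^{n+1}}$. The equivalence in (ii) follows from (i) and
Corollary~\ref{order}.

If $y$ is almost convergent to $\frac cd\log2$, then
$R_{2^n}=\frac cd\,n\log2+o(n)$. By~\eqref{Rn} we have $R_m-R_{2^n}=O(1)$ for
$2^n\le m<2^{n+1}$. Thus $R_m=\frac cd\log m+o(\log m)$, which means that
$\Res(A)=c$.
\end{proof}

\end{document}
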